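\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,mathrsfs,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathscr P}
\newcommand{\fa}{\mathfrak a}
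\newcommand{\fd}{\mathfrak d}

\title[Exponents for detecting nilpotence]{Optimal exponents for detecting nilpotence over finite supergroup schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite supergroup scheme, not necessarily unipotent, over an algebraically closed field of characteristic $p\ge3$. Suppose that its identity component has height at most $r\ge1$, and let $q$ be $p^r$ times the order of a Sylow $p$-subgroup of its group of components. It is proved that a homogeneous cohomology class $x$ which vanishes on all elementary families in $G$ satisfies $x^q=0$, and that $q$ is the best possible exponent. When $x$ is only assumed to be nilpotent on the individual members of these families, an explicit exponent of size $\exp O(\log^2\dim kG)$ is obtained. This order of growth is also best possible, already for unipotent group schemes.
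\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of support varieties rests on theorems that detect nilpotence in cohomology on small subgroups. For finite groups this is Quillen's theorem~\cite{Quillen}. It was extended to infinitesimal group schemes by Suslin, Friedlander and Bendel~\cite{SFB1,SFB2}, to finite unipotent group schemes by Bendel~\cite{Bendel}, and to all finite group schemes by Suslin~\cite{Suslin}. Benson, Iyengar, Krause and Pevtsova~\cite[Theorem~1.2]{BIKP} proved that over a finite \emph{unipotent} supergroup scheme, nilpotence and projectivity are detected on elementary sub-supergroup schemes after field extension. They raised the problem of removing unipotence. Drupieski and Kujawa introduced a larger family of supergroup schemes, and asked whether it detects nilpotence in the infinitesimal case; see \cite[\S1.5]{DK} and the survey~\cite{DKsurvey}.

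These theorems assert that some power of a class is zero, without saying which. For finite groups, explicit bounds are available; see \cite{HLS,MNN,Minh}. For supergroup schemes, calculations of Benson and Pevtsova~\cite{BP} show that large exponents occur. In this work we remove unipotence from the nilpotence half of \cite[Theorem~1.2]{BIKP}, and we determine the exponent.

Throughout, $k$ is an algebraically closed field of characteristic $p\ge3$. Nothing is lost by this, as the vanishing of a class can be tested after extending the field. We write $G=G^0\rtimes\pi$ for a finite supergroup scheme over $k$, with $G^0$ connected and $\pi=G(k)$. We fix an integer $r\ge1$ such that $G^0$ has height at most $r$, and set
\[
q=p^r|\pi|_p,
\]
where $|\pi|_p$ is the order of a Sylow $p$-subgroup. The detecting subgroups come from the Hopf superalgebra
\[
\bbP_r=k[s_1,\dots,s_r,\sigma]/(s_1^p,\dots,s_{r-1}^p,\ \sigma^2-s_r^p)
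\]
of \cite{DK}, which is recalled in Section~\ref{se:families}.

\begin{definition}\label{de:family}
An \emph{elementary family} in $G$ over a commutative, purely even, $k$-algebra $B$ is a map of Hopf $B$-superalgebras
\[
\nu\colon B\otimes\bbP_r\otimes kE\longrightarrow B\otimes kG
\]
extending the inclusion of an elementary abelian $p$-subgroup $E\le\pi$.
\end{definition}

Let $\Lambda$ be a supercommutative $G$-algebra, and let $\Lambda_\nu$ be the largest quotient algebra of $B\otimes\Lambda$ on which $\bbP_r\otimes kE$ acts trivially. Thus $\Lambda_\nu=B$ when $\Lambda=k$. There is a restriction homomorphism
\[
\nu^*\colon H^{*,*}(G,\Lambda)\longrightarrow H^{*,*}(\bbP_r\otimes kE,k)\otimes\Lambda_\nu .
\]
The main result, proved in Section~\ref{se:main}, is the following.

\begin{theorem}\label{th:main}
Let $G$ be a finite supergroup scheme, $\Lambda$ a supercommutative $G$-algebra, and $x\in H^{*,*}(G,\Lambda)$ a homogeneous class. If $\nu^*(x)=0$ for every elementary family $\nu$ in $G$, then $x^q=0$.
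\end{theorem}

The exponent does not depend on $\Lambda$, on the degree of $x$, or on the dimension of the Lie superalgebra of $G$. The base $B$ is allowed to have nilpotents. If only families over $k$ are used, the exponent is larger but still explicit.

\begin{theorem}\label{th:points}
Let $G$ be a finite supergroup scheme, and let $\ell$ be the number of prime factors of $\dim kG^0$, counted with multiplicity. The following are equivalent for a homogeneous class $x\in H^{*,*}(G,k)$.
\begin{enumerate}[\quad\rm(a)]
\item The class $x$ is nilpotent.
\item The restriction of $x$ to the image of each elementary family over $k$ is nilpotent.
\item The class $\nu^*(x)$ is nilpotent for each elementary family $\nu$ over $k$.
\item One has $x^N=0$ for $N=p^{r(\ell+1)}q$.
\end{enumerate}
\end{theorem}

When $G$ is unipotent the element $\nu(s_r)$ is nilpotent, so the subgroups in (b) are elementary in the sense of \cite{BIKP}. Hence Theorem~\ref{th:points} contains \cite[Theorem~1.2(i)]{BIKP}. The next result shows how sharp the two exponents are.

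\begin{theorem}\label{th:optimal}\leavevmode
\begin{enumerate}[\quad\rm(i)]
\item Let $r\ge1$, $s\ge0$ and $q=p^{r+s}$. There is a unipotent $G$, with $G^0$ of height $r$ and $\pi=(\bbZ/p)^{\times s}$, and a class $x\in H^{4,0}(G,k)$ which vanishes on every elementary family and has $x^{q-1}\ne0$.
\item For each $h\ge2$ there is an infinitesimal unipotent group scheme $G$ with $\dim kG=p^{5h+4}$, and a nilpotent class $x\in H^4(G,k)$ with $x^N\ne0$ for all $N<p^{h^2-1}$.
\end{enumerate}
\end{theorem}

Thus, for fixed $p$, the largest nilpotence degree of a homogeneous class in $H^{*,*}(G,k)$, over all $G$ with $\dim kG\le D$, is $\exp\Theta(\log^2D)$. In particular it has no polynomial bound.

\subsection*{Looking ahead}
The constant in the last estimate is not determined here. Also, our argument uses Steenrod operations, and so needs commutative coefficients. It does not address the detection of projectivity, which is the other half of \cite[Theorem~1.2]{BIKP}.

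\subsection*{Structure of the paper}
The essential case of Theorem~\ref{th:main} is that in which $\pi$ is elementary abelian of rank $s$ and $x$ has degree $(2n,0)$. The Steenrod operations of length $r+s$ on $x$ are the coefficients of a form of degree $n$ on a space of additive polynomials, and $x^q$ is one of its values. We show that, up to factors that do not grow with $n$, this form vanishes to order $n+1$ at one point. A form of degree $n$ with this property is zero. The extra factors are then removed by an Evens norm argument.

Part~1 fixes notation and recalls what is needed about Steenrod operations. In Part~2, Section~\ref{se:twist} establishes the vanishing in the $r$ directions that belong to $G^0$, and Section~\ref{se:orders} in the $s$ directions that belong to $\pi$. The three theorems are proved in Sections~\ref{se:main}, \ref{se:points} and~\ref{se:optimal}.

\part{Recollections}

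\section{Elementary families}\label{se:families}

We follow the conventions of \cite[\S2]{BIKP}. In $H^{*,*}$ the first index is cohomological and the second is the parity. Classes of degrees $(m,\alpha)$ and $(n,\beta)$ commute up to the sign $(-1)^{mn+\alpha\beta}$. There is an isomorphism of algebras
\begin{equation}\label{eq:coordinates}
k[G^0]\cong k[X_1,\dots,X_d]/(X_1^{p^{h_1}},\dots,X_d^{p^{h_d}})\otimes\ext(Y_1,\dots,Y_{d'})
\end{equation}
with $X_j$ even, $Y_j$ odd and $h_j\le r$. Thus $\ell=\sum h_j+d'$.

In $\bbP_r$ the $s_i$ are even, and $\sigma$ is odd and primitive. For $i<p^r$ with base $p$ digits $i_0,\dots,i_{r-1}$, put $\gamma_i=\prod s_{l+1}^{i_l}/i_l!$. The coproduct is given by $\Delta(\gamma_i)=\sum_j\gamma_j\otimes\gamma_{i-j}$. It respects the grading
\begin{equation}\label{eq:grading}
\deg s_i=2p^{i-1},\qquad\deg\sigma=p^r.
\end{equation}
One has $\bbP_r/(\sigma)=k\bbG_{a(r)}$, and $\bbP_r/(s_r^{p^m})$ is the algebra $kE^-_{m,r}$ of \cite{BIKP}. The cohomology rings are
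\begin{align*}
H^*(\bbG_{a(r)},k)&=k[x_1,\dots,x_r]\otimes\ext(\lambda_1,\dots,\lambda_r),\\
H^{*,*}(\bbP_r,k)&=k[x_1,\dots,x_{r-1},\zeta]\otimes\ext(\lambda_1,\dots,\lambda_r),
\end{align*}
with $|\lambda_i|=(1,0)$, $|x_i|=(2,0)$ and $|\zeta|=(1,1)$. Inflation sends $x_r$ to $\pm\zeta^2$; compare \cite[\S9]{BIKP}. It therefore identifies $H^*(\bbG_{a(r)},k)$ with $H^{*,0}(\bbP_r,k)$. Over any base, the endomorphism $T\mapsto\sum a_lT^{p^{l-1}}$ of $\bbG_{a(r)}$ acts by
\begin{equation}\label{eq:endo}
\lambda_1\mapsto\sum_l a_l\lambda_l,\qquad x_1\mapsto\sum_l a_l^px_l;
\end{equation}
see \cite[\S1]{SFB1}.

For $E$ elementary abelian of rank $s$ we write
\[
H^*(E,k)=k[z_1,\dots,z_s]\otimes\ext(y_1,\dots,y_s),\qquad y_i\in H^1(E,\bbF_p),\quad z_i=\beta y_i.
\]
Let $I_E$ be the minimal injective resolution of $k$ obtained by tensoring the periodic resolutions for the cyclic factors. The periodicity operators make it a complex of free $k[z]$-modules. The standard cup product $I_E\otimes I_E\to I_E$ is $k[z]$-bilinear, since for a cyclic group its formula depends only on the parities of the degrees \cite[XII.7]{CE}.

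The Dickson invariants $c_l(z)$ and the Moore determinant $L(z)$ are defined by
\[
g_z(T)=\prod_{w\in\bbF_pz_1+\dots+\bbF_pz_s}(T-w)=T^{p^s}+\sum_{l<s}c_l(z)T^{p^l},\qquad L(z)=\det(z_i^{p^l})_{1\le i\le s,\ 0\le l<s}.
\]
One has $c_0=\pm L^{p-1}$, and $L(z)$ restricts to zero on each proper subgroup of $E$.

\section{Steenrod operations}\label{se:steenrod}

Let $K^m$ be the cosimplicial vector space whose normalised complex is $k[-m]$. An \emph{operation of weight $p^a$} on $H^m$ is a class in $H^*(S^{p^a}K^m)$, where $S^{p^a}$ is the symmetric power. It defines a natural map $H^m(C)\to H^*(C)$ for cosimplicial commutative $k$-algebras $C$, and we call it \emph{additive} if this map is always additive. Taking for $C$ the even part of the Hochschild complex, we obtain maps $H^{m,0}(G,\Lambda)\to H^{*,0}(G,\Lambda)$. Weights multiply under composition.

A \emph{test class} is a product of classes of the form $y$ or $z=\beta y$, where $y\in H^1(E',\bbF_p)$ and $E'$ is an elementary abelian $p$-group.

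\begin{lemma}\label{le:milnor}
An additive operation of weight $p^a$ on $H^m$ is determined by its values on test classes. These operations have a basis $\cP^{\epsilon,R}$, indexed by $\epsilon\in\{0,1\}^a$ and $R\in\bbN^a$ with \emph{excess} $|\epsilon|+2|R|\le m$. The value of $\cP^{\epsilon,R}$ on a test class is the coefficient of $\tau^\epsilon\xi^R$ in the result of the substitution
\begin{equation}\label{eq:coaction}
y\mapsto y+\sum_{l=0}^{a-1}\tau_lz^{p^l},\qquad z\mapsto z+\sum_{l=1}^a\xi_lz^{p^l},
\end{equation}
where the $\tau_l$ are exterior variables and the $\xi_l$ are polynomial variables.
\end{lemma}

\begin{proof}
The case $m=0$ is clear. For $m>0$, Priddy~\cite{Priddy} proved that $H^*(S^*K^m)$ is free graded commutative on the admissible words $\beta^{\epsilon_1}\cP^{i_1}\cdots\beta^{\epsilon_a}\cP^{i_a}$, with all $i_j\ge0$, that satisfy Cartan's excess condition. Such a word has weight $p^a$, and $\cP^0$ is the Frobenius. The additive operations are the primitives, so they are spanned by the generators and the iterated $p$th powers of the even generators.

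In a fixed weight $p^a$, putting $\cP^0=1$ matches this basis with the classical admissible monomials of length at most $a$ that are nonzero in degree $m$. Their span is that of the stated elements of Milnor's basis, which act by \eqref{eq:coaction}; see \cite{Milnor}. The same formula shows that they are linearly independent on test classes.
\end{proof}

We abbreviate $\cP^{0,R}$ to $\cP^R$.

Let $V$ be elementary abelian of rank $s$, with $H^*(V,k)=k[t_1,\dots,t_s]\otimes\ext(u_1,\dots,u_s)$ and $t_i=\beta u_i$. The tensor power $X\mapsto X^{\otimes V}$ is a functor from the derived category of $G$ to that of $G\times V$. Applying it to $w\colon k\to\Lambda[m]$, and multiplying in $\Lambda$, gives the \emph{total power}
\[
P_V(w)\in H^{mp^s,0}(G\times V,\Lambda).
\]
Its coefficients with respect to a basis of $H^*(V,k)$ are additive operations of weight $p^s$. It is multiplicative up to a sign, which is $+1$ when one factor has even degree.

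Put $e=L(t)^{(p-1)/2}$, so that $e^2=\pm c_0(t)$. After inverting $L(t)$, define $\tilde\tau_0,\dots,\tilde\tau_{s-1}$ by the equations $u_i=\sum_l\tilde\tau_lt_i^{p^l}$. M\`ui's formulae~\cite{Mui} for the factors of a test class read
\begin{equation}\label{eq:mui}
P_V(z)=g_t(z),\qquad P_V(y)=\kappa\,e\Bigl(y-\sum_{l<s}\tilde\tau_lz^{p^l}\Bigr),
\end{equation}
where $\kappa\in\bbF_p^\times$ depends only on $p$ and $s$.

We write $P$ for the total power for $\bbZ/p$, and $v$ for the polynomial generator of $H^*(\bbZ/p,k)$. Let $\chi\colon G\to\bbZ/p$ be a homomorphism. The restriction of $P(w)$ to the graph of $\chi$ is $w^p$ if $\chi$ is trivial and $m$ is even. If $\chi$ is not trivial, it is the Evens norm of the restriction of $w$ to $\ker\chi$. The norm from a subgroup containing $G^0$ is defined by tensor induction, as for finite groups~\cite{Evens}. It is multiplicative up to sign, invariant under conjugation, and, for a normal subgroup, additive modulo transfers from proper subgroups containing it.

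\part{The detection theorem}

\section{Frobenius twists and leading terms}\label{se:twist}

In this section $G=G^0\rtimes E$, with $E$ an elementary abelian $p$-group, possibly trivial.

We work in the abelian category of strict polynomial superfunctors of degree $p^r$ and even maps. It contains the symmetric power $S=S^{p^r}$ and the Frobenius twist $\Fr=\Fr_0\oplus\Fr_1$, where $\Fr_i(M)=M_i^{(r)}$. Functors are extended to infinite dimensional modules by taking colimits. Put $\cE=\Ext^*(\Fr,\Fr)$. An element $b\in\cE$ gives a class $b(M)\in\Ext^*_G(M^{(r)},M^{(r)})$ that is natural in $G$ and $M$.

The following statement collects results of Drupieski~\cite[\S\S3,4]{Drupieski}, Drupieski and Kujawa~\cite[\S\S4,5]{DK}, and, for the last part, Suslin, Friedlander and Bendel~\cite[\S4]{SFB1}.

\begin{theorem}\label{th:ext}\leavevmode
\begin{enumerate}[\quad\rm(1)]
\item The functor $S$ is injective, and $\Hom(\Fr,S)$ is spanned by the $p^r$th power map $\Fr_0\to S$.
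\item There is an isomorphism of algebras $\cE\cong\bbP_r\rtimes\bbZ/2$, graded by \eqref{eq:grading}. The generator $\varpi$ of $\bbZ/2$ acts on $\bbP_r$ by parity, and on $\Fr_i$ by $(-1)^i$.
\item For $b\in\bbP_r$ with coproduct $\sum b'\otimes b''$, one has $b(M\otimes M')=\sum b'(M)\otimes b''(M')$.
\item On the standard two dimensional module for $\bbG_{a(r)}$, the off-diagonal entry of the class of $s_l$ is a nonzero multiple of $x_{r+1-l}^{p^{l-1}}$. \qed
\end{enumerate}
\end{theorem}

Thus $\cE$-modules are the same as $\bbP_r$-supermodules. The sign conventions for cup products affect this identification only through the automorphism $s_i\mapsto-s_i$, $\sigma\mapsto\sigma\varpi$ of $\cE$, and play no role below.

Put $A=H^{*,*}(G^0,\Lambda)$, and let $\fa$ be the ideal of $A$ generated by the elements $ga-a$ with $g\in E$. The next construction is the one used in \cite{SFB1,DK} to map the cohomological spectrum to a scheme of homomorphisms, with the action of $E$ added.

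\begin{construction}\label{co:family}
Let $A^+=H^{\mathrm{even},0}(G^0,k)\oplus H^{\mathrm{odd},1}(G^0,k)$. This is a commutative ring, and we regard it as purely even. As $G^0$ has height at most $r$, it acts trivially on $M^{(r)}$. Therefore
\begin{equation}\label{eq:exact}
H^{*,*}(G^0,M^{(r)})=M^{(r)}\otimes H^{*,*}(G^0,k)
\end{equation}
is an exact functor of the $G^0$-module $M$. The algebra $\cE$ acts on it by composition. The classes $s_i(M)$ and $\sigma(M)$ have entries in $A^+$, so $M^{(r)}\otimes A^+$ is a submodule.

This action is natural and compatible with tensor products. Hence it is the restriction along a map of Hopf superalgebras $A^+\otimes\bbP_r\to A^+\otimes kG^0$, where $A^+$ is made a $k$-algebra through the $r$th Frobenius. The twist does not affect $\bbP_r$ or $kE$, which are defined over $\bbF_p$.

If $M$ is a $G$-module, the action commutes with the diagonal action of $E$. So over the largest quotient ring $B$ of $A^+$ on which $E$ acts trivially, we obtain an elementary family $\nu\colon B\otimes\bbP_r\otimes kE\to B\otimes kG$. We call it the \emph{canonical family}.

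The ring homomorphism $\Lambda^{(r)}\otimes B\to A/\fa$ given by $\lambda\otimes b\mapsto\lambda^{p^r}b$ is $E$-invariant. It is also $\bbP_r$-invariant, because it is induced by $\Fr\to S$ and $\Ext^{>0}(\Fr,S)=0$. It therefore factors through a map $\phi\colon\Lambda_\nu\to A/\fa$.
\end{construction}

\begin{construction}\label{co:D}
By Theorem~\ref{th:ext}(1), $\Ext^*(\Fr,S)$ is the trivial right $\cE$-module $k$. Let $\cF_\bullet$ be its minimal graded projective resolution. Each $\cF_j$ equals $\Ext^*(\Fr,C_j)$ for a finite sum $C_j$ of shifts of $\Fr_0$ and $\Fr_1$, with $C_0=\Fr_0$.

Put $Q_{-1}=S$, and let $Q_j$ be the cone of a map $C_j\to Q_{j-1}$ that realises the projective cover of $\Ext^*(\Fr,Q_{j-1})$. Let $D_j$ be the fibre of $S\to Q_j$. We obtain bounded complexes of functors
\[
D_0\subset D_1\subset\dots\subset D_j\longrightarrow S,\qquad D_i/D_{i-1}\simeq C_i,
\]
whose boundary maps $C_i\to C_{i-1}[1]$ induce the differential of $\cF_\bullet$.

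Each $C_i$ is exact. So $D_j$ takes short exact sequences of modules to exact triangles, and, applied degreewise, it preserves quasi-isomorphisms of cosimplicial modules. The map
\[
H^*(D_j(k))\cong H^{*+m}(\operatorname{Tot}D_j(K^m))\longrightarrow H^{*+m}(S(K^m))
\]
thus attaches to each $\theta\in H^*(D_j(k))$ an additive operation of weight $p^r$ on $H^m$. If $x\in H^{m,0}(G,\Lambda)$ is represented by an $m$-fold extension of $k$ by $\Lambda$, then up to sign $\theta(x)$ is the image of $\theta$ under the $m$ connecting maps
\[
H^{*,0}(G,D_j(k))\longrightarrow H^{*+m,0}(G,D_j(\Lambda)),
\]
followed by the map induced by $D_j(\Lambda)\to S(\Lambda)\to\Lambda$. We write $\bar\theta$ for the image of $\theta$ in $H^*(C_j(k))=\Tor_j^\cE(k,k)$, which is the dual of $H^{j,0}(\bbP_r,k)$.
\end{construction}

The cohomology of $G$ with coefficients in a complex $W$ is computed by $(I_E\otimes C^*(G^0,W))^E$, where $C^*(G^0,-)$ is the Hochschild complex.

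\begin{definition}
A class in $H^{*,*}(G,\Lambda)$ has \emph{filtration $i$ with leading term} $\bar w$ if it is represented by a cocycle in $(I_E^{\ge i}\otimes C^*(G^0,\Lambda))^E$ whose component of degree $i$ has image $\bar w$ in
\[
(I_E^i\otimes A/\fa)^E=H^i(E,A/\fa).
\]
\end{definition}

Since $I_E^i$ is free, the leading term is zero exactly when this component gives an element of $(I_E^i\otimes\fa)^E$.

\begin{proposition}\label{pr:leading}
Let $\nu$ be the canonical family, $x\in H^{m,0}(G,\Lambda)$, and $\theta\in H^*(D_j(k))$ a homogeneous class, with $j\le m$. Then $\theta(x)$ has filtration $m-j$ with leading term $\pm\langle\phi\nu^*(x),\bar\theta\rangle$.
\end{proposition}

\begin{proof}
For a $G$-module $M$, put $X(M)=(I_E\otimes C^*(G^0,D_j(M)))^E$. Give it the decreasing filtration in which the part involving $I_E^a$ and $D_b$ has filtration $a-b$. For a $\bbP_r\otimes kE$-supermodule $W$, put
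\[
\Phi(W)=(I_E\otimes(\cF_{\le j}\otimes_\cE W))^E.
\]
This is an exact functor to complexes. The first page of the spectral sequence of $X(M)$, with its differential, is $\Phi(H^{*,*}(G^0,M^{(r)}))$. By \eqref{eq:exact} it is exact in $M$.

Let $0\to M'\to M\to M''\to0$ be exact. Up to filtered quasi-isomorphism, $X(M')\to X(M)\to X(M'')$ is a short exact sequence of filtered complexes. It is onto on first pages, so a cocycle in $F^iX(M'')$ lifts to some $b\in F^iX(M)$ that is a cocycle modulo $F^{i+1}$. Then $db$ lies in $F^{i+1}X(M')$, and its class on the first page is $d_1[b]$. So the connecting map raises filtration by one, and on initial forms it is the connecting map for the short exact sequence of first pages.

The class $\theta$ lies in $F^{-j}X(k)$, and its initial form is the image of $\bar\theta\in H^{-j}\Phi(k)$. Apply the last paragraph $m$ times, along an extension representing $x$. Then apply $D_j(\Lambda)\to\Lambda$, which preserves filtrations and acts on first pages through the augmentation of $\cF_\bullet$ and the $p^r$th power map. This shows that $\theta(x)$ has filtration $m-j$.

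By naturality, the leading term may be computed using the exact subfunctor $M^{(r)}\otimes A^+$ of \eqref{eq:exact}, and then its exact quotient $M^{(r)}\otimes B$. The latter is restriction along $\nu$. So the leading term is the image of $\bar\theta$ under
\[
H^{-j}\Phi(k)\longrightarrow H^{m-j}\Phi(A/\fa)\longrightarrow H^{m-j}(E,A/\fa),
\]
where the first map is the Yoneda product with $\phi\nu^*(x)$. Up to sign, this is the stated pairing.
\end{proof}

\begin{proposition}\label{pr:onto}
For $j\le m$, Construction~\ref{co:D} identifies $H^*(D_j(k))$ with the span of those operations $\cP^{\epsilon,R}$ of weight $p^r$ on $H^m$ that have excess at most $j$.
\end{proposition}

\begin{proof}
We evaluate on $G=\bbG_{a(r)}^{\times m}\times(\bbZ/p)^{\times m}$, with $\Lambda=k$. Let $w$ run over the products of degree $i\le m$ of classes $\lambda_1$ and $x_1$ taken from distinct factors of $G^0$. For an operation $\theta$, let $\theta_i(w)\in H^*(G^0,k)$ be the coefficient of $y_1\cdots y_{m-i}$ in $\theta(wy_1\cdots y_{m-i})$.

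The cohomology of $\bbG_a$ is detected on the subgroups $\bbG_a(\bbF_{p^f})$, where $\lambda_l$ and $\pm x_l$ restrict to classes of the form $\sum b_n^{p^{l-1}}y_n$ and $\sum b_n^{p^l}z_n$; see \cite[Theorem~4.1]{CPSK}. Apply \eqref{eq:coaction} and semilinearity there, and then restrict from $\bbG_a$ to $\bbG_{a(r)}$. One finds that $\cP^{\epsilon,R}_i(w)$ is, up to sign, the coefficient of $\tau^\epsilon\xi^R$ after the substitution
\[
\lambda_1\mapsto\sum_{l=1}^r\tau_{l-1}x_{r+1-l}^{p^{l-1}},\qquad x_1\mapsto\sum_{l=1}^r\xi_lx_{r+1-l}^{p^l}
\]
in each factor of $w$. Only monomials of excess $i$ occur. By the K\"unneth formula, $\theta_i(w)=0$ for all $w$ exactly when $\theta$ involves no basis element of excess $i$.

Now let $\theta\in H^*(D_j(k))$. Proposition~\ref{pr:leading} gives $\theta_i=0$ for $i>j$, so the operation lies in the stated span. It also gives $\theta_j(w)=\pm\langle\nu^*(w),\bar\theta\rangle$. By Theorem~\ref{th:ext}(4), $\nu^*$ acts on each factor of $w$ by \eqref{eq:endo}, with $a_l$ a nonzero multiple of the class $x_{r+1-l}^{p^{l-1}}$ of that factor. By the K\"unneth formula again, if $\theta_j=0$ then $\bar\theta$ vanishes on all monomials in $H^{j,0}(\bbP_r,k)$, and so $\theta$ comes from $D_{j-1}(k)$.

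By induction on $j$, the map from $H^*(D_j(k))$ to operations is injective. In particular $H^*(D_{j-1}(k))\to H^*(D_j(k))$ is injective, and hence
\[
\dim H^*(D_j(k))=\sum_{i\le j}\dim H^i(\bbG_{a(r)},k).
\]
This is the number of pairs $(\epsilon,R)$ of excess at most $j$.
\end{proof}

The two propositions together give what we need from this section.

\begin{corollary}\label{co:leading}
Suppose that $x\in H^{2n,0}(G,\Lambda)$ vanishes on the canonical family. For $R\in\bbN^r$ with $|R|\le n$, the class $\cP^R(x)$ has filtration $2(n-|R|)$ with leading term zero. \qed
\end{corollary}

\section{Orders of vanishing}\label{se:orders}

We keep $G=G^0\rtimes E$, and assume now that $E$ has rank $s\ge1$. Let $V$ be a second elementary abelian group of rank $s$, with the notation of Section~\ref{se:steenrod}. Put $I=I_{E\times V}$ and
\[
\fd=(c_0(t)-c_0(z),\dots,c_{s-1}(t)-c_{s-1}(z))\subset k[z,t].
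\]
Since $g_z(z_i)=0$, each $g_t(z_i)$ lies in $\fd$. Fix $j\ge0$, and put $Y=I_E/(z_1,\dots,z_s)^{j+1}I_E$.

Our aim is to show that $P_V$ turns filtration into order of vanishing along $\fd$. A power of $e$ is lost in the process. What matters is that this power does not depend on $j$.

\begin{lemma}\label{le:gysin}
There is a map of complexes of $E\times V$-modules
\[
Y^{\otimes V}\longrightarrow(I/\fd^{j+1}I)[s(p^s-1)]
\]
whose composite with $k\to Y^{\otimes V}$ represents the image of $e^s$.
\end{lemma}

\begin{proof}
Write $I_E=I_1\otimes\dots\otimes I_s$. Fix $i$ and put $f_i=g_t(z_i)$. Let $N$ be the acyclic complex $k\to I_i$, with $k$ in degree zero. For $a\ge0$, let $N_a$ be its quotient $k\to I_i/z_i^aI_i$. Then $N_a\simeq k[-2a]$, and $N_{a+1}\to N_a$ represents $z_i$. Put
\[
J_a=\ker(N^{\otimes V}\to N_a^{\otimes V})[1].
\]
As $N^{\otimes V}$ is acyclic, $J_a\simeq N_a^{\otimes V}\simeq k[-2ap^s]$. The inclusion $J_{a+1}\subset J_a$ represents $P_V(z_i)=f_i$, and so does the inclusion $f_i^{a+1}I\subset f_i^aI$.

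Each $f_i^aI$ is a bounded below complex of injectives. So there are quasi-isomorphisms $J_a\to f_i^aI$ that commute with the inclusions up to homotopy. Extending these homotopies by injectivity, in descending order from $a=j+1$, makes them commute exactly. We obtain a quasi-isomorphism $J_0\to I$ that carries $J_a$ into $f_i^aI$ for $a\le j+1$.

Restrict it to the subcomplex $(I_i[-1])^{\otimes V}[1]$ of $J_0$. This gives a map
\[
\mu_i\colon I_i^{\otimes V}\longrightarrow I[p^s-1]
\]
which sends a tensor with at least one factor in $z_i^aI_i$ into $f_i^aI$. To find the class that $\mu_i$ represents, replace $I_i$ by its subcomplex $k$. Then $N^{\otimes V}$ becomes the augmented cochain complex of the simplex with vertex set $V$. So the class is the Euler class of the reduced real regular representation of $V$, which is a nonzero multiple of $e$. Rescale $\mu_i$ so that it represents $e$.

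The cup product of the $\mu_i$ is a map $I_E^{\otimes V}\to I[s(p^s-1)]$ representing $e^s$. By $k[z,t]$-bilinearity, it sends a tensor with a factor in $z_1^{a_1}\cdots z_s^{a_s}I_E$, where $\sum a_i=j+1$, into $f_1^{a_1}\cdots f_s^{a_s}I\subset\fd^{j+1}I$. Such tensors span the kernel of $I_E^{\otimes V}\to Y^{\otimes V}$.
\end{proof}

\begin{proposition}\label{pr:order}
If $w\in H^{*,0}(G,\Lambda)$ has filtration $2j$ with leading term zero, then
\[
L(z)\,e^s\,P_V(wy_1\cdots y_s)\in\fd^{j+1}H^{*,*}(G\times V,\Lambda).
\]
\end{proposition}

\begin{proof}
Multiplication by $y_i$ is induced by an endomorphism of $I_E$ of degree one. So $w'=wy_1\cdots y_s$ has filtration $2j+s$ with leading term zero. The complex $Y$ consists of free $kE$-modules, and vanishes above degree $2j+s$. The image of $w'$ in $H^{*,*}(G,Y\otimes\Lambda)$ therefore comes from $(Y^{2j+s}\otimes\fa)^E$. In other words it is a transfer $\Tr_{G^0}^G(\psi)$, where $\psi$ is a sum of classes
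\[
\upsilon\otimes a(gb-b),\qquad\upsilon\in H^{2j+s}(Y),\quad g\in E,
\]
with $a,b\in A$ homogeneous.

This transfer factors through the map $k\to kE$. Its $V$th tensor power thus factors through $(kE)^{\otimes V}$, the permutation module on the functions $V\to E$. It is a sum, over the orbits of $E\times V$, of transfers from the stabilisers in $G\times V$. We claim that $L(z)$ kills each term in $H^{*,*}(G\times V,Y^{\otimes V}\otimes\Lambda)$.

If the stabiliser does not map onto $E$, then $L(z)$ restricts to zero on it, and the claim follows. Suppose that it does. Since $E$ acts freely on the functions, the stabiliser in $E\times V$ is the graph of an isomorphism $V\cong E$, and the orbit contains that isomorphism. The stabiliser in $G\times V$ is then a copy of $G$, and the class being transferred is the Evens norm $\mathrm N(\psi)$ from $G^0$ to $G$. After multiplication by $L(z)$ the norm is additive. Moreover
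\[
\mathrm N(\upsilon\otimes a\cdot gb)=\mathrm N(\upsilon\otimes ab),
\]
by multiplicativity and because $\mathrm N(gb)=\mathrm N(b)$ in $H^{*,*}(G,\Lambda)$. Hence $L(z)\mathrm N(\psi)=0$, and the claim is proved.

Thus $L(z)P_V(w')$ maps to zero in $H^{*,*}(G\times V,Y^{\otimes V}\otimes\Lambda)$. By Lemma~\ref{le:gysin}, $L(z)e^sP_V(w')$ maps to zero in $H^{*,*}(G\times V,(I/\fd^{j+1}I)\otimes\Lambda)$. It remains to identify this group. The complex $I/\fd^{j+1}I$ consists of injectives, and its $V$-invariants are
\[
I_E\otimes_{k[z]}(k[z,t]/\fd^{j+1})\otimes\ext(u_1,\dots,u_s),
\]
with the differential of $I_E$. Since $k[t]$ is free over the Dickson algebra, $k[z,t]/\fd^{j+1}$ is free over $k[z]$. So the group is the quotient of $H^{*,*}(G\times V,\Lambda)$ by $\fd^{j+1}$.
\end{proof}

We can now compare the order of vanishing with the degree. Here $q=p^{r+s}$.

\begin{proposition}\label{pr:degree}
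If $x\in H^{2n,0}(G,\Lambda)$ vanishes on the canonical family, then
\[
c_0(z)^{s+1}P(x)^{q/p}=0.
\]
\end{proposition}

\begin{proof}
Let $\eta_1,\dots,\eta_r$ be variables, put $\eta_0=1$, and write $[u]$ for the coefficient of $u_1\cdots u_s$. For any class $x$ of degree $(2n,0)$, define
\[
\Pi(x)=L(t)\,e^s\sum_{R\in\bbN^r,\ |R|\le n}\eta^R\,[u]P_V\bigl(\cP^R(x)y_1\cdots y_s\bigr)\in H^{*,0}(G,\Lambda)[t,\eta].
\]
We shall construct a $k[z]$-linear map $\Theta\colon k[z,t,\eta]\to k[z,v]$ that kills $\eta^R\fd^{n+1-|R|}$ for $|R|\le n$, and satisfies
\begin{equation}\label{eq:identity}
\Theta(\Pi(x))=\kappa'L(z)\,c_0(z)^sP(x)^{q/p}
\end{equation}
for all $x$, with $\kappa'$ a nonzero constant. This is enough. Indeed, for $x$ as in the statement, Corollary~\ref{co:leading} and Proposition~\ref{pr:order} give $L(z)\Theta(\Pi(x))=0$, and $L^2$ divides $c_0$.

Put $d_l=c_l(t)-c_l(z)$, so that $g_t=g_z+\sum_{l<s}d_lT^{p^l}$. Consider the additive polynomials
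\[
h=\sum_{l=0}^r\eta_lg_t^{p^l},\qquad h^*=(T^p-v^{p-1}T)^{q/p}.
\]
The map $(\alpha,\eta,d)\mapsto\alpha h$ takes values in the additive polynomials of degree at most $q$, and sends $(1,0,0)$ to $g_z$. Its partial derivatives there are $T^{p^l}$ for $l<s$, and $g_z^{p^l}$ for $0\le l\le r$. These are monic of degrees $1,p,\dots,q$, so they form a basis over $k[z]$. By the formal inverse function theorem there are $\alpha(\delta),\eta_l(\delta),d_l(\delta)$ in $k[z,v][[\delta]]$, with constant terms $1,0,0$, for which
\[
\alpha h=g_z+\delta h^*.
\]
Define $\Theta$ as follows. Apply a retraction of $k[t]$ onto the Dickson algebra that is linear over that algebra. Substitute the power series for $d_l$ and $\eta_l$, multiply by $\alpha^{n+s}$, and take the coefficient of $\delta^n$. This map kills $\eta^R\fd^{n+1-|R|}$.

Equation \eqref{eq:identity} makes sense for any $G$ with a map to $E$. When either side is expanded in a basis of $H^*(E,k)[v]$, the coefficients are additive operations of weight $q$ applied to $x$. By Lemma~\ref{le:milnor} and the K\"unneth formula, it suffices to check the equation for the group $E'\times E$, with $x$ a test class of $E'$.

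So let $x=z_1'\cdots z_{n-b}'y_1'\cdots y_{2b}'$. Write $h_0$ for the coefficient of $T$ in an additive polynomial $h$; for the one above it is $c_0(t)=\pm e^2$. We have $u_1\cdots u_s=L(t)\tilde\tau_0\cdots\tilde\tau_{s-1}$. Hence \eqref{eq:coaction} and \eqref{eq:mui} give
\[
\Pi(x)=h_0^s\,\cH(h),\qquad\text{where}\quad\cH(h)=h_0^b\,h(z_1')\cdots h(z_{n-b}')\,\omega .
\]
Here $\omega\in H^*(E'\times E,k)$ is a nonzero constant times the coefficient of $\tilde\tau_0\cdots\tilde\tau_{s-1}$ in
\[
\prod_{i=1}^{2b}\Bigl(y_i'-\sum_l\tilde\tau_l(\beta y_i')^{p^l}\Bigr)\prod_{i=1}^s\Bigl(y_i-\sum_l\tilde\tau_lz_i^{p^l}\Bigr).
\]
In particular $\omega=\kappa'L(z)$ when $b=0$.

Now $\cH$ is a form of degree $n$ in the coefficients of $h$, and $h^*_0=0$ because $q/p>1$. So $\Theta(\Pi(x))$ is the coefficient of $\delta^n$ in $c_0(z)^s\cH(g_z+\delta h^*)$, namely $c_0(z)^s\cH(h^*)$. If $b>0$ this is zero, and so is $P(x)^{q/p}=P(x^{q/p})$. If $b=0$, then $P(x)^{q/p}=\prod h^*(z_i')$. In both cases \eqref{eq:identity} holds.
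\end{proof}

\section{The main detection theorem}\label{se:main}

We use Serre's relation in its sharp form~\cite{Serre}: if $\pi$ is a finite $p$-group that is not elementary abelian, then the product of the classes $\beta\chi$, over all nonzero $\chi\in H^1(\pi,\bbF_p)$, is zero. The way it is combined with the Evens norm below is modelled on Minh's theorem~\cite{Minh} that essential classes of such a group have zero $p$th power.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The hypothesis passes to subgroups $G^0\rtimes\pi'$. Restriction to such a subgroup is injective when $\pi'$ is a Sylow $p$-subgroup, so we may assume that $\pi$ is a $p$-group.

If the two degrees of $x$ have different parities, then $x^2=0$ and we are done. If both are odd, replace $G$ by $G\times\bbG_a^-$ and $x$ by $x\zeta$, where $H^{*,*}(\bbG_a^-,k)=k[\zeta]$. This changes neither $q$ nor the hypothesis, and $(x\zeta)^q=0$ implies $x^q=0$. So we may assume that $x\in H^{2n,0}(G,\Lambda)$. We argue by induction on $|\pi|$.

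Suppose that $\pi$ is trivial. The operations $x\mapsto x^{p^r}$ and $\cP^{(0,\dots,0,n)}$ of weight $p^r$ agree on test classes, and so are equal. Corollary~\ref{co:leading}, with $E$ trivial, says that $x^{p^r}=0$.

Suppose that $\pi$ is not trivial. Let $E$ be its Frattini quotient, of rank $s\ge1$. Since $q/p$ is a positive power of $p$, we can write
\[
P(x^{q/p})=P(x)^{q/p}=\sum_{i\ge0}b_i\,v^{iq/p},\qquad b_i\in H^{*,0}(G,\Lambda).
\]
Restrict this class to the graph of $\chi\in H^1(E,\bbF_p)$. For $\chi=0$ the result is $x^q$. For $\chi\ne0$ it is the norm of the restriction of $x^{q/p}$ to the kernel of $\chi$ in $G$, which is zero by induction. Summing over all $\chi$ gives
\[
x^q=\sum_{i\ge0}b_i\Bigl(\sum_\chi(\beta\chi)^i\Bigr)^{q/p}.
\]
Each of the power sums is divisible by $c_0(z)$ in $k[z]$. To see this, expand the identity
\[
\sum_\chi\frac1{T-\beta\chi}=\frac{g_z'(T)}{g_z(T)}=\frac{c_0(z)}{g_z(T)}
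\]
in powers of $T^{-1}$. So $x^q$ lies in the ideal generated by the classes $c_0(z)^{q/p}b_i$.

If $\pi\ne E$, then $c_0(z)=0$ in $H^*(\pi,k)$ by Serre's relation. If $\pi=E$, then $c_0(z)^{s+1}b_i=0$ by Proposition~\ref{pr:degree}, and $q/p\ge p^s\ge s+1$. In both cases $x^q=0$.
\end{proof}

\section{Detection over the ground field}\label{se:points}

Fix an elementary abelian $p$-subgroup $E\le\pi$. There is a universal elementary family for $E$, over an algebra $B_E$. It is generated by the coordinates of $\nu(s_1),\dots,\nu(s_r),\nu(\sigma)$. Its relations say that $\nu$ respects the relations, counit and coproduct of $\bbP_r$, and commutes with $E$. In the grading given by \eqref{eq:grading}, the generators have degrees between $2$ and $p^r$, and the relations are homogeneous of degree at most $2p^r$.

We use Koll\'ar's effective Nullstellensatz~\cite{Kollar}: if an ideal $J$ of $k[X_1,\dots,X_\ell]$ is generated by polynomials of degree at most $D\ge3$, then $b^{D^\ell}\in J$ for every $b$ in the radical of $J$.

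\begin{lemma}\label{le:noether}
Every nilpotent element $b\in B_E$ satisfies $b^{p^{r(\ell+1)}}=0$.
\end{lemma}

\begin{proof}
In the coordinates \eqref{eq:coordinates}, put
\[
a_{j,i}=\langle\nu(s_{i+1}),X_j\rangle\quad(0\le i<r),\qquad a_j'=\langle\nu(\sigma),Y_j\rangle.
\]
A first order deformation of the trivial map sends each generator of $\bbP_r$ to a primitive element, so it is determined by these functions. By the graded Nakayama lemma they generate $B_E$. Eliminating the other generators leaves relations of degree at most $2p^r$. Every generator has degree at least $2$, so the relations are polynomials of ordinary degree at most $p^r$.

The element $\sum_{i<p^r}\nu(\gamma_i)T^i$ is a point of $G^0$ over $B_E[T]/(T^{p^r})$. The coefficient of $T^{p^i}$ in its coordinate $X_j$ is $a_{j,i}$. Since $X_j^{p^{h_j}}=0$, we get $a_{j,i}^{p^{h_j}}=0$ whenever $i+h_j<r$. Let $\mathfrak n$ be the ideal generated by these $a_{j,i}$. Each element of $\mathfrak n$ has zero $p^r$th power.

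The algebra $B_E/\mathfrak n$ has $\sum h_j+d'=\ell$ generators, with relations of degree at most $p^r$. By Koll\'ar's theorem $b^{p^{r\ell}}\in\mathfrak n$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:points}]
Only (c)$\Rightarrow$(d) needs proof. We may assume that the two degrees of $x$ have the same parity, since otherwise $x^2=0$. Let $\nu$ be the universal family for $E$. Write $\nu^*(x)=\sum\mu\otimes b_\mu$, where $\mu$ runs over the monomials in the standard generators of $H^{*,*}(\bbP_r\otimes kE,k)$. The terms commute with each other, so for $f\ge1$ we have
\[
\nu^*(x)^{p^f}=\sum\mu^{p^f}\otimes b_\mu^{p^f},
\]
and only the monomials in the polynomial generators contribute. By (c), their coefficients $b_\mu$ vanish at every $k$-point of $B_E$, and so are nilpotent. By Lemma~\ref{le:noether}, $x^{p^{r(\ell+1)}}$ vanishes on the universal family for each $E$, and hence on every elementary family. Now apply Theorem~\ref{th:main}.
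\end{proof}

\section{Optimality of the exponents}\label{se:optimal}

The supergroup schemes in the first example are variants of those studied in \cite{BP}, with four copies of the two dimensional module in place of one.

\begin{proof}[Proof of Theorem~\ref{th:optimal}(i)]
Embed $K=\bbG_{a(r)}\times(\bbZ/p)^{\times s}$ in $\bbG_a$. Let it act on the space $W$ with basis $X,Y$ by $X\mapsto X$ and $Y\mapsto Y+TX$. Form $G=(\bbG_a^-)^{\times8}\rtimes K$, with the action for which the cohomology of the normal subgroup is
\[
S^*(W^{\oplus4})=k[X_1,Y_1,\dots,X_4,Y_4].
\]
Grade $kG$ by the number of odd generators. The Lyndon--Hochschild--Serre spectral sequence identifies the part of $H^{i+d,*}(G,k)$ of weight $d$ with $H^i(K,S^d(W^{\oplus4}))$, compatibly with products. Put
\[
\omega_1=X_1Y_2-X_2Y_1,\qquad\omega_2=X_3Y_4-X_4Y_3,\qquad x=(\omega_1+\omega_2)z,
\]
where $z\in H^2(K,k)$ is chosen below.

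Let $\nu$ be an elementary family over $B$. The element $\rho=\nu(\sigma)$ is odd and primitive, so it has square zero. Thus $\nu$ comes from a homomorphism $\bbG_a^-\times\bbG_{a(r)}\times E\to G$ over $B$. Its even part is a homomorphism $\varphi$ to $K\subset\bbG_a$ whose image fixes $\rho$. This means that $X_i(\rho)\varphi=0$ for all $i$. So $\varphi$, and with it $\nu^*(z)$, vanishes modulo the common annihilator of the $X_i(\rho)$. On the other hand, by weights, $\nu^*(\omega_j)=\pm\omega_j(\rho)\zeta^2$, and $\omega_j(\rho)$ lies in the ideal generated by the $X_i(\rho)$. Hence $\nu^*(x)=0$.

Put $q'=q/p$ and $j=q-1-q'$. Let $W'\subset S^{q'}W$ be the span of $X^{q'}$ and $Y^{q'}$. Multiplication gives isomorphisms
\[
S^{q'-1}W\otimes W'\cong S^{2q'-1}W,\qquad S^{q'-1}W\otimes S^{p-2}W'\cong S^jW.
\]
By the first, the inclusion $W'\subset S^{q'}W$ splits after tensoring with $S^{q'-1}W$. By the second, $U=S^jW\otimes W'$ is therefore a direct summand of $S^jW\otimes S^{q'}W$.

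The component of $(\omega_1+\omega_2)^{q-1}$ of multidegree $(j,j,q',q')$ is $\pm\omega_1^j\omega_2^{q'}$. It lies in the direct summand $U\otimes U$. It is a nondegenerate tensor, because $\binom ji\ne0$ in $k$ for $0\le i\le j$ and $\omega_2^{q'}=X_3^{q'}Y_4^{q'}-X_4^{q'}Y_3^{q'}$. So $x^{q-1}$ has a component
\[
\pm z^{q-1}\cdot\mathrm{id}_U\in\Ext_K^*(U,U)\cong H^*(K,U\otimes U).
\]
The dimension $2(p-1)q'$ of $U$ is not divisible by $q=\dim kK$, so $U$ is not projective. Hence one of the polynomial generators of $H^*(K,k)$ acts non-nilpotently on $\Ext^*_K(U,U)$. Taking this generator for $z$ gives $x^{q-1}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:optimal}(ii)]
Put $r=2h+1$. Let $\bar G=\bbG_{a(r)}^{\times2}\times\bbG_{a(1)}^{\times h}$ have coordinates $Z,X,W_0,\dots,W_{h-1}$, and put $W_h=0$. The bi-additive functions
\[
\psi_1=X\otimes Z^{p^{r-1}}-\sum_{i<h}Z^{p^i}\otimes W_i,\qquad
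\psi_2=X^{p^h}\otimes Z^{p^{r-1}}-\sum_{i<h}Z^{p^{i+h}}\otimes W_{i+1}
\]
have zero $p$th power. So they are cocycles defining a central extension $G$ of $\bar G$ by $\bbG_{a(1)}^{\times2}$, and $\dim kG=p^{5h+4}$. Let $x\in H^4(G,k)$ be the product of the pullbacks of $x_1\in H^2(\bbG_{a(1)},k)$ along $W_0$ and along $Z^{p^{r-1}}$.

An elementary family in $G$ is a homomorphism $\nu$ from $\bbG_{a(r)}$. Write its coordinates as
\[
Z=\sum b_iT^{p^i},\qquad X=\sum a_iT^{p^i},\qquad W_i=w_iT^{p^{r-1}}.
\]
By \eqref{eq:endo}, $\nu^*(x)=w_0^pb_0^{p^r}x_r^2$.

Suppose that $\nu$ is defined over $k$ and $b_0\ne0$. After composing with an automorphism of $\bbG_{a(r)}$, we may assume that $Z=T$. Since $\bbG_{a(r)}$ is commutative, the pullbacks of $\psi_1$ and $\psi_2$ are symmetric. This gives $a_i=w_i$ and $a_i^{p^h}=w_{i+1}$ for $i<h$. As $w_h=0$, it follows that $w_0=0$. So $\nu^*(x)=0$ for every family over $k$, and $x$ is nilpotent by Theorem~\ref{th:points}.

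Now take $B=k[\delta]/(\delta^{p^{h^2}})$, and put
\[
w_i=\delta^{p^{ih}},\qquad Z=T,\qquad X=\sum_{i<h}w_iT^{p^i}.
\]
Both cocycles pull back to zero, so this homomorphism to $\bar G$ lifts to a family $\nu$ in $G$. For it, $\nu^*(x^N)=\delta^{pN}x_r^{2N}$, which is nonzero when $N<p^{h^2-1}$.
\end{proof}

\end{document}
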